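\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\isv}[1]{\|#1\|_{\mathcal{I}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Qvol}{Qvol}
\DeclareMathOperator{\Zvol}{Zvol}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\St}{St}

\begin{document}

\title[Additivity of the ideal simplicial volume]{Additivity of the ideal simplicial volume\\ along ideal triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an additivity theorem for the ideal simplicial volume of $3$-manifolds with non-amenable boundary. If aspherical pieces with triangulated boundary are glued along ideal triangles, and all edge valences exceed a universal constant, then the ideal simplicial volume of the result is the sum of the real filling norms of the pieces.

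When the pieces are polyhedra, the ideal simplicial volume is the value of a finite linear program, and the complexity is the value of the corresponding integer program. We deduce that, for infinitely many commensurability classes of hyperbolic $3$-manifolds with geodesic boundary, the ideal simplicial volume cannot be approximated by triangulating finite coverings.
\end{abstract}

\maketitle

\section*{Introduction}

The ideal simplicial volume $\isv{M}$ of a compact manifold with boundary was introduced by Frigerio and Moraschini~\cite{FM}. It is a version of Gromov's simplicial volume~\cite{Gro} in which fundamental cycles may contain simplices with ideal vertices. It bounds mapping degrees, and it does not exceed the \emph{complexity} $c(M)$, the least number of top-dimensional simplices in an ideal triangulation of $M$.

Few exact values are known when the boundary is not amenable. It is shown in~\cite{FM} that $\isv{M}=c(M)=g$ if $M$ is a $3$-manifold having an ideal triangulation with $g\geq 2$ tetrahedra and one edge. The proof compares the volume of $M$ with the volumes of truncated hyperbolic tetrahedra, and it succeeds because these manifolds are tiled by tetrahedra of the largest allowed volume. Volume estimates were also used by Feng and Lin~\cite{FL} to prove that certain other triangulations with large valences are minimal.

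The other classical source of exact values is Gromov's additivity theorem~\cite{Gro,BBF,Cap}, which concerns gluings along amenable boundary components. Here we prove an additivity theorem for the ideal simplicial volume, in which a $3$-manifold is cut along a $2$-complex of ideal triangles. The fundamental group of this complex is far from amenable, and hyperbolic volume plays no role.

\subsection*{Gluing along ideal triangles}
A \emph{piece} is a pair $(W,\tau)$, where $W$ is a compact connected oriented aspherical $3$-manifold with non-empty boundary, and $\tau$ is a triangulation of $\partial W$ as a simplicial complex. Its \emph{filling norms} $\|W,\tau\|_\R\leq\|W,\tau\|_\Z$ measure how many tetrahedra with vertices in $\tau$ are needed to fill $\tau$ in $W$, with real or with integral coefficients (Definition~\ref{fill:def}).

Take finitely many pieces, and pair all their boundary triangles by orientation-reversing affine maps so that the quotient $X$ is connected. Removing small open neighbourhoods of the vertices of $X$ leaves a compact oriented $3$-manifold $M$, which we say is \emph{glued from} the pieces. The \emph{valence} of an edge of $X$ is the number of edges of the pieces that are identified with it.

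\begin{thmi}\label{main:thm}
There is a universal constant $d_0$ with the following property. If $M$ is glued from $(W_1,\tau_1),\ldots,(W_n,\tau_n)$ and every edge has valence at least $d_0$, then
$$
\isv{M}=\sum_{i=1}^n\|W_i,\tau_i\|_\R\ ,\qquad c(M)\geq\sum_{i=1}^n\|W_i,\tau_i\|_\Z\ .
$$
\end{thmi}

The constant $d_0$ depends neither on the topology of the pieces nor on the size of their triangulations. Some bound on the valences is necessary: doubling a ball gives a punctured sphere, whose ideal simplicial volume is zero.

\subsection*{Manifolds made of polyhedra}
When $W$ is a ball we call the piece a \emph{polyhedron}. Its filling norms are then the least $\ell^1$-norms $\Qvol(\tau)$ and $\Zvol(\tau)$ of a rational and of an integral $3$-chain bounding $\tau$ in the full simplex on the vertices of $\tau$. These numbers go back to the work of Sleator, Tarjan and Thurston on rotation distance~\cite{STT}. We follow the notation of Doyle, Ellison and Wang~\cite{DEW2}.

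\begin{thmi}\label{poly:thm}
Let $M$ be glued from polyhedra with boundaries $\tau_1,\ldots,\tau_n$, with all valences at least $d_0$. Then
$$
\isv{M}=\sum_{i=1}^n\Qvol(\tau_i)\ ,\qquad c(M)=\sum_{i=1}^n\Zvol(\tau_i)\ .
$$
In particular $\isv{M}$ is rational. Moreover, $c(M')=k\cdot c(M)$ for every connected $k$-sheeted covering $M'$ of $M$.
\end{thmi}

The proof is homological, so it also applies to maps.

\begin{cori}\label{degree:cor}
Let $M$ be as in Theorem~\ref{poly:thm}. If a compact connected oriented $3$-manifold $N$ admits a map $(N,\partial N)\to(M,\partial M)$ of degree one, then $c(N)\geq c(M)$.
\end{cori}

\subsection*{Hyperbolic manifolds with geodesic boundary}
The \emph{stable complexity} $c_\infty(M)$ is the infimum of $c(M')/k$ over all connected $k$-sheeted coverings $M'$ of $M$ and all $k\geq 1$. By~\cite[Theorems 1 and 2]{FM} we have $\isv{M}\leq c_\infty(M)$, and equality holds for the one-edged manifolds mentioned above. Since $\isv{M}$ is meant to be a count of ideal tetrahedra with real weights, it is natural to ask whether equality holds for all hyperbolic $3$-manifolds with geodesic boundary. For closed hyperbolic manifolds, Francaviglia, Frigerio and Martelli~\cite{FFM} showed that the analogous equality fails in dimensions at least $4$, and raised the question in dimension $3$. With geodesic boundary, the answer is negative already in dimension~$3$.

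\begin{thmi}\label{gap:thm}
There exist $\delta>0$ and infinitely many pairwise non-commensurable compact orientable hyperbolic $3$-manifolds $M$ with non-empty geodesic boundary such that
$$
c_\infty(M)=(1+\delta)\,\isv{M}>0\ .
$$
\end{thmi}

This uses the existence of triangulated spheres with $\Qvol<\Zvol$, which were found by computer~\cite{DEW1,Ell}.

\subsection*{About the proof}
Ellison~\cite{Ell} proved that $\Qvol$ and $\Zvol$ are additive when two polyhedra are glued along a single triangle. The proof in~\cite{DEW2}, a variation on a technique from~\cite{STT}, collapses everything on the far side of the triangle to one of its vertices. We borrow this move. In our situation, however, no triangle separates, since the pieces close up in cycles around the edges. We cut every such cycle at a random point, as is customary when approximating graphs by trees, and obtain a random retraction onto each piece of the universal covering. The main estimate says that, on average, a tetrahedron survives at most one of these retractions. Long thin tetrahedra are controlled by exponential decay, in the spirit of Mineyev~\cite{Min}.

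The value of $d_0$ that comes out of the proof is very large, and we have not tried to optimize it. Our method does not compute the classical simplicial volume of these manifolds.

\subsection*{Plan of the paper}
In Section~\ref{fill:sec} we define the filling norms and prove the upper bound for $\isv{M}$. Section~\ref{dual:sec} studies a negatively curved complex dual to the decomposition. The random retractions are constructed in Section~\ref{random:sec}, and the main estimate is proved in Section~\ref{estimate:sec}. In Section~\ref{proofs:sec} we deduce the results stated above.

\section{Fillings and ideal fundamental cycles}\label{fill:sec}

Throughout, $M$ is glued from $(W_1,\tau_1),\ldots,(W_n,\tau_n)$, the set of vertices of $X$ is denoted by $B$, and $\Gamma=\pi_1(M)$.

\subsection{Ideal simplicial volume}
We recall what we need from~\cite[Sections 1--3]{FM}. The pair $(X,B)$ is the marked space associated to $M$. A singular simplex in $X$ is \emph{admissible} if the preimage of $B$ is a union of faces. \emph{Marked chains} are real linear combinations of admissible simplices, modulo those contained in $B$. An \emph{ideal fundamental cycle} is a marked $3$-cycle of local degree one on $X\setminus B$. Any two of them differ by the boundary of a marked chain, and $\isv{M}$ is the infimum of their $\ell^1$-norms.

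For a singular simplex $\sigma$, let $\alt(\sigma)$ be the signed average of its reparametrizations by permutations of the vertices. If $\sigma_1,\ldots,\sigma_k$ are positive parametrizations of the tetrahedra of an ideal triangulation, then $\sum_j\alt(\sigma_j)$ is an ideal fundamental cycle.

The universal covering $(\wt X,\wt B)$ of the marked space consists of the interior of $\wt M$, together with one point for each component of $\partial\wt M$. Every admissible simplex lifts to $\wt X$, uniquely up to the action of $\Gamma$.

\subsection{Filling norms}
Let $(W,\tau)$ be a piece, let $H=\pi_1(W)$, and let $V$ be the vertex set of the lift $\wt\tau$ of $\tau$ to $\wt W$. Then $\wt\tau$ is a subcomplex of the full simplicial complex $\Delta(V)$ on $V$. Since $H$ is torsion-free and acts freely on $V$, it acts freely on the simplices of $\Delta(V)$. Let $K_*(W,\tau)$ be the cellular chain complex of $\Delta(V)/H$, with its $\ell^1$-norm.

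As $\wt W$ is contractible, the inclusion of $\wt\tau$ extends to an $H$-equivariant map
$$
g\colon\Delta(V)\to\wt W\ ,
$$
which induces a homotopy equivalence $\Delta(V)/H\to W$. Using a collar, we arrange that $g^{-1}(\partial\wt W)=\wt\tau$. The oriented triangles of $\tau$ add up to a cycle $[\tau]\in K_2(W,\tau)$, which is an integral boundary because $\partial W$ bounds in $W$.

\begin{defn}\label{fill:def}
A \emph{filling} of $(W,\tau)$ is a chain $x\in K_3(W,\tau)$ with $\partial x=[\tau]$. We denote by $\|W,\tau\|_\R$ and $\|W,\tau\|_\Z$ the infima of the norms of real and of integral fillings.
\end{defn}

\subsection{The upper bound}\label{upper:sub}
Let $x=(x_1,\ldots,x_n)$ be real fillings of the pieces. Replace each oriented simplex $s$ of $x_i$ by the image in $X$ of $\alt(g\circ s)$, and call $z(x)$ the sum of the resulting chains. Its simplices are admissible, since only their vertices are mapped to $B$. It is a cycle, since the triangles of the $\tau_i$ cancel in pairs.

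The part of $z(x)$ coming from $x_i$ is a chain in $W_i$ bounded by a fundamental cycle of $\partial W_i$, so it has local degree one in the interior of $W_i$. Hence $z(x)$ is an ideal fundamental cycle of norm at most $\sum_i\|x_i\|_1$, and
\begin{equation}\label{upper:eq}
\isv{M}\leq\sum_{i=1}^n\|W_i,\tau_i\|_\R\ .
\end{equation}

\section{The dual complex}\label{dual:sec}

From now on all valences are at least $d_0\geq 100$.

\subsection{A negatively curved metric}
The space $\wt X$ is decomposed into vertices, edges, triangles and \emph{chambers}. A chamber $P$ is a connected covering of one of the pieces, and we denote by $\tau_P$ the lifted triangulation of its boundary.

Let $Y$ be the dual $2$-complex. Its $0$-cells are the chambers. It has a $1$-cell, called a \emph{side}, for each triangle, and a \emph{polygon} $D_e$ for each edge $e$. The number $d_e$ of sides of $D_e$ is the valence of $e$. We reserve the words vertex and edge for $\wt X$, and speak of the \emph{corners} of a polygon. The link of a chamber $P$ in $Y$ is the dual graph of $\tau_P$, which is trivalent and has no loops or double edges.

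Make each $D_e$ a regular hyperbolic polygon with sides of length $1/10$. Its angle $\theta$ satisfies $\sin(\theta/2)=\cos(\pi/d_e)/\cosh(1/20)$, whence
\begin{equation}\label{angle:eq}
\pi-1/8<\theta<\pi\ .
\end{equation}
For $a\in\wt B$, let $\Pi_a\subseteq Y$ be the union of the polygons $D_e$ such that $a$ is an endpoint of $e$.

\begin{lemma}\label{cat:lemma}
The space $Y$ is complete and $\mathrm{CAT}(-1)$. The polygons are embedded, and the polygons and the sets $\Pi_a$ are convex. Every chamber $P$ is simply connected, and the vertex set $V(P)$ of $\tau_P$ injects into $\wt B$.
\end{lemma}

\begin{proof}
The manifold $\wt M$ deformation retracts onto the union $\Sigma$ of the slightly shrunk chambers, the arcs dual to the triangles and the discs dual to the edges. Collapsing each shrunk chamber of $\Sigma$ to a point gives $Y$, so $Y$ is simply connected. There are finitely many shapes of polygons, and by~\eqref{angle:eq} all links have girth greater than $2\pi$. Thus $Y$ is complete and $\mathrm{CAT}(-1)$~\cite[Chapter II.5]{BH}.

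The set $\Pi_a$ is the image of the dual cellulation of a component of $\partial\wt M$. At a chamber $P$, the link of this cellulation is the cycle of triangles around a vertex of $\tau_P$. Since $\tau_P$ is simplicial, this cycle has no chords in the dual graph, so a reduced path that leaves it and returns to it has length greater than $\pi$. The cellulation therefore maps to $Y$ by a local isometry, which is an isometric embedding by~\cite[Proposition II.4.14]{BH}. This gives the convexity of $\Pi_a$ and the injectivity of $V(P)\to\wt B$. The same argument applies to a single polygon.

Finally, geodesic projection retracts the complement of a small ball about $P$ in $Y$ onto the boundary of this ball. This boundary is a copy of the dual graph of $\tau_P$, which we may regard as lying in the boundary of the shrunk chamber. We obtain a retraction of $\Sigma$ onto the shrunk chamber, which is therefore simply connected.
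\end{proof}

Note that $P\in\Pi_a$ if and only if $a\in V(P)$, and that $\Pi_a$ meets the interior of $D_e$ only if $a$ is an endpoint of $e$. Two chambers are \emph{adjacent} if a side joins them.

\begin{lemma}\label{pairs:lemma}
Two distinct chambers $P,Q$ are in one of the following positions.
\begin{enumerate}
\item They are adjacent across a triangle $f$. The polygons containing both are those of the three edges of $f$, and $V(P)\cap V(Q)$ is the vertex set of $f$.
\item They are non-adjacent corners of a unique polygon $D_e$, and $V(P)\cap V(Q)$ consists of the endpoints of $e$.
\item No polygon contains both, and $V(P)\cap V(Q)$ has at most one element.
\end{enumerate}
\end{lemma}

\begin{proof}
A polygon, or a set $\Pi_a$, containing $P$ and $Q$ contains the geodesic $[P,Q]$. This proves the assertions in (1) and (2). Suppose that $a\neq b$ lie in $V(P)\cap V(Q)$. Then $[P,Q]\subseteq\Pi_a\cap\Pi_b$, so $a$ and $b$ span an edge $e$ of $\tau_P$. The convex set $\Pi_a\cap\Pi_b$ agrees with $D_e$ in a neighbourhood of $D_e$, hence it equals $D_e$. Thus $P,Q\in D_e$.
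\end{proof}

\subsection{The view from a chamber}
Let $\St(P)$ be the open star of $P$ in $Y$, and let $G_P$ be its frontier. Radial projection identifies $G_P$ with the link of $P$. Thus $G_P$ has a branch point for each triangle of $\tau_P$, and for each edge $e$ of $\tau_P$ it has a closed arc $I_e=I_e(P)\subseteq\partial D_e$ made of $d_e-2$ sides. On $G_P$, and on the boundaries of polygons, \emph{we measure length by giving every side length one}. We write $|p-q|$ for the resulting distance in $G_P$, which is infinite between different components.

For $y\notin\St(P)$, let $\xi_P(y)\in G_P$ be the point where $[P,y]$ leaves $\St(P)$. The geodesic does not return to $\St(P)$, and $\xi_P$ is continuous.

\begin{lemma}\label{view:lemma}
If a convex set $C\subseteq Y$ is disjoint from $\St(P)$, then $\xi_P(C)$ has diameter at most $10$.
\end{lemma}

\begin{proof}
We may assume that $C$ is a geodesic segment $\gamma$. Balls of radius $10$ in $G_P$ are trees with at most one branch point. So, if the statement fails, the path $\xi_P\circ\gamma$ crosses at least four corners in the interior of one arc $I_e$. At most two of them lie on $\gamma$, since $\gamma$ misses the interior of $D_e$. We reach a contradiction by showing that a crossed corner $v\notin\gamma$ must be the image under $\xi_P$ of the point of $\gamma$ nearest to $P$.

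Let $s_1,s_2$ be the sides of $D_e$ at $v$, in the order in which they are crossed. There are times $t_1\leq t_2$ such that $\xi_P\gamma=v$ on $[t_1,t_2]$, and $t_i$ is a limit of times $t$ with $\xi_P\gamma(t)\in s_i\setminus\{v\}$. In the link of $v$, let $p$ be the direction of $P$ and $u_i$ the direction of $\gamma(t_i)$. The point $p$ lies inside the edge of length $\theta$ joining $s_1$ to $s_2$. Since $[P,\gamma(t_i)]$ passes through $v$, we have $d(p,u_i)\geq\pi$.

If $w=\xi_P\gamma(t)\in s_i\setminus\{v\}$, then $w\in[P,\gamma(t)]$, and the angle sums of the triangles $vPw$ and $vw\gamma(t)$ give $\angle_v(P,w)+\angle_v(w,\gamma(t))\leq\pi$. In the limit,
$$
d(s_i,u_i)\leq\pi-d(p,s_i)\ .
$$
Suppose that $d(u_1,u_2)<\pi-3/8$. The shortest paths from $s_1$ to $u_1$, from $u_1$ to $u_2$ and from $u_2$ to $s_2$ then avoid $p$. By~\eqref{angle:eq} their total length is less than $(2\pi-\theta)+(\pi-3/8)<2\pi-1/4$. This is impossible, since a path from $s_1$ to $s_2$ avoiding $p$ contains two edges of the link.

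Therefore $\angle_v(\gamma(t_1),\gamma(t_2))\geq\pi-3/8$. In particular $t_1<t_2$, and the other two angles of the triangle $v\gamma(t_1)\gamma(t_2)$ are acute. As $[P,\gamma(t_i)]$ passes through $v$, the convex function $d(P,\gamma(t))$ decreases just after $t_1$ and increases just before $t_2$. Its minimum lies in $(t_1,t_2)$, as required.
\end{proof}

If $a\in\wt B\setminus V(P)$, then $\Pi_a$ misses $\St(P)$. Let $a_P$ be the point of $\Pi_a$ nearest to $P$, and set $\xi_P(a)=\xi_P(a_P)$. By Lemma~\ref{view:lemma},
\begin{equation}\label{plane:eq}
|\xi_P(a)-\xi_P(y)|\leq 10\qquad\text{for every } y\in\Pi_a\ .
\end{equation}

\begin{lemma}\label{types:lemma}
Let $P\neq Q$ be chambers, and let $a\in\wt B$ lie outside $V(P)\cap V(Q)$. At least one of the following holds.
\begin{itemize}
\item[(A)] $a\notin V(P)$ and $|\xi_P(a)-\xi_P(Q)|\leq 20$.
\item[(B)] $a\notin V(Q)$ and $|\xi_Q(a)-\xi_Q(P)|\leq 20$.
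\item[(C)] $a\notin V(P)\cup V(Q)$, and there is a polygon $D_e$ containing $P$ and $Q$ such that the point $q=\xi_Q(a)$ lies in $I_e(P)\cap I_e(Q)$ and satisfies $|\xi_P(a)-q|\leq 20$.
\end{itemize}
\end{lemma}

\begin{proof}
If $a\in V(Q)$ or $a\in V(P)$, then~\eqref{plane:eq} gives (A) or (B) respectively. Otherwise let $q=\xi_Q(a)$, and consider three cases.

If $[Q,a_Q]$ misses $\St(P)$, then Lemma~\ref{view:lemma} and~\eqref{plane:eq} give (A).

If $[q,a_Q]$ contains a point $y\in\St(P)$, then the open cell containing $y$ is not incident to $Q$. So $[P,y]$ misses $\St(Q)$. Since $\xi_Q(y)=q$, Lemma~\ref{view:lemma} gives (B).

In the remaining case, the open segment $(Q,q)$ lies in a cell incident to both chambers, and $[q,a_Q]$ misses $\St(P)$. Hence $q\in I_e(P)\cap I_e(Q)$ for some $e$. Lemma~\ref{view:lemma} applied to $[q,a_Q]$, together with~\eqref{plane:eq}, gives (C).
\end{proof}

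For each $a$ we fix one of the alternatives that hold, and call it the \emph{type} of $a$ with respect to $(P,Q)$.

\begin{defn}
Let $e$ be an edge of $\tau_P$. The \emph{wedge} of $(P,e)$ consists of the endpoints of $e$ and of the vertices $a\notin V(P)$ such that $\xi_P(a)$ is within distance $20$ of $I_e$.
\end{defn}

\begin{cor}\label{wedge:cor}
Given $a\in\wt B$ and an edge $e$, there are at most two corners $P$ of $D_e$ such that $a$ lies outside the wedge of $(P,e)$.
\end{cor}

\begin{proof}
By Lemmas~\ref{pairs:lemma} and~\ref{types:lemma}, any two such corners are adjacent.
\end{proof}

\subsection{Exponential decay}

\begin{lemma}\label{decay:lemma}
There are universal constants $m\geq 100$ and $C_0$ with the following property. Let $a,b,c\in\wt B$, let $e_1,\ldots,e_k$ be distinct edges, and let $P_j$ be a corner of $D_{e_j}$. Suppose that, for every $j$:
\begin{enumerate}
\item $a,b\notin V(P_j)$, and the points $\xi_{P_j}(a)$, $\xi_{P_j}(b)$ lie on $I_{e_j}$, at distance at most $40$ from each other and at least $m-40$ from its ends;
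\item $c$ lies outside the wedge of $(P_j,e_j)$.
\end{enumerate}
Then $\sum_j|\xi_{P_j}(a)-\xi_{P_j}(b)|\leq C_0$.
\end{lemma}

\begin{proof}
We start with two facts about our $d$-gons. Corners that are $h\leq d/2$ sides apart span a chord whose length $L$ satisfies
$$
\sinh\frac L2=\sinh\frac1{20}\cdot\frac{\sin(h\pi/d)}{\sin(\pi/d)}\geq\frac{2h}{\pi}\sinh\frac1{20}\ .
$$
So we can fix $m$ such that every chord from a corner $P$ to a point of $I_e(P)$ at distance at least $m-40$ from the ends has length at least $44$.

Next, let $o$ be the centre and $R$ the circumradius. A point $y$ of a chord, at distance at least $u$ from both its ends, satisfies $\cosh d(o,y)\leq 2e^{-u}\cosh R$. The inradius is at least $R-1/20$, so
\begin{equation}\label{depth:eq}
d(y,\partial D_e)\geq u-2\ .
\end{equation}

Write $\alpha_j=[P_j,a_{P_j}]$ and $\beta_j=[P_j,b_{P_j}]$. Let $w_j$ and $u_j$ be the midpoints of their chords in $D_{e_j}$. Then $d(w_j,u_j)\leq 2$, and by~\eqref{depth:eq} the open balls of radius $20$ about these points lie in the interior of $D_{e_j}$. Fix $y_a\in\Pi_a$, $y_b\in\Pi_b$ and $y_c\in\Pi_c$. We use twice the fact that each side of a geodesic quadrilateral in $Y$ lies within distance $2$ of the union of the other three.

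Consider first the quadrilateral $P_j,a_{P_j},y_a,y_c$. The side $[a_{P_j},y_a]\subseteq\Pi_a$ misses the interior of $D_{e_j}$. So does $[P_j,y_c]$, by (2): either it lies in $\Pi_c$ and $c$ is not an endpoint of $e_j$, or $\xi_{P_j}(y_c)\notin I_{e_j}$ by~\eqref{plane:eq}. Hence $w_j$ is within distance $2$ of a point $w_j'\in[y_c,y_a]$. Likewise, $u_j$ is within distance $2$ of a point $u_j'\in[y_c,y_b]$. Renumber so that $d(y_c,w_j)$ increases with $j$. The $w_j$ are at least $40$ apart, so the $w'_j$ and the $u'_j$ occur in this order along their geodesics.

Now let $j<l$, and consider the quadrilateral $w_j',w_j,a_{P_j},y_a$. The point $w'_l\in[w'_j,y_a]$ is at distance more than $2$ from $[w'_j,w_j]$ and from $\Pi_a$. Thus $\alpha_j$ passes within distance $4$ of $w_l$. Likewise, $\beta_j$ passes within distance $4$ of $u_l$.

Let $L_j$ be the length of the chord $\alpha_j\cap D_{e_j}$. After leaving $D_{e_j}$, the geodesic $\alpha_j$ passes close to each of $w_{j+1},\ldots,w_k$. So, for $j<k$, some point of $\alpha_j$ at distance at least $L_j+(k-j)$ from $P_j$ is within distance $10$ of $\beta_j$. Comparison with the hyperbolic plane gives
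$$
\angle_{P_j}(\alpha_j,\beta_j)\leq C\,e^{-L_j-(k-j)}
$$
for a universal constant $C$.

Finally, let a point move along $I_{e_j}$ from $\xi_{P_j}(a)$ to $\xi_{P_j}(b)$. Its chord to $P_j$ has length at most $L_j+4$. By~\eqref{depth:eq} with $u=3$, this chord meets the boundary at an angle whose sine is at least $\sinh 1/\sinh 3$. Therefore
$$
\angle_{P_j}(\alpha_j,\beta_j)\geq\frac{|\xi_{P_j}(a)-\xi_{P_j}(b)|}{10}\cdot\frac{\sinh 1}{\sinh 3\,\sinh(L_j+4)}\ .
$$
The $j$-th term of the sum is thus at most a universal multiple of $e^{-(k-j)}$. This also holds for $j=k$, by (1).
\end{proof}

\section{Random retractions}\label{random:sec}

We now assume that $d_0\geq 8m$. For each chamber $P$ we construct a random map $r_P\colon\wt B\to V(P)$. It first assigns a triangle of $\tau_P$ to every vertex outside $P$, and then chooses a vertex of that triangle.

\subsection{Labellings}
A \emph{labelling} of a simplicial closed surface $\tau$ is a choice of a vertex $\lambda(f)$ in each triangle $f$, subject to the following condition:
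\begin{itemize}
\item[(L1)] if $f=xyz$ and $f'=xyz'$ are adjacent, then $\lambda(f)\neq z$ or $\lambda(f')\neq z'$.
\end{itemize}
Equivalently, every triangle picks one of its edges, the one opposite to its label, and no edge is picked twice.

\begin{lemma}\label{label:lemma}
There is a universal $\varepsilon_0\in(0,1/10]$ such that every $\tau$ admits a random labelling with the following properties.
\begin{itemize}
\item[(L2)] $3/10\leq\Prob(\lambda(f)=x)\leq 2/5$ for every triangle $f$ and every vertex $x$ of $f$.
\item[(L3)] If $f\neq f'$ are at distance at most $2$ in the dual graph and $x$ is a common vertex, then $\Prob(\lambda(f)=\lambda(f')=x)\geq\varepsilon_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Labellings are the matchings of the triangle--edge incidence graph that cover all triangles. The constant weight $1/3$ is a fractional matching of this kind. By the integrality of the bipartite matching polytope, there is a random labelling $\lambda_0$ with $\Prob(\lambda_0(f)=x)=1/3$ for all $x\in f$.

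Colour the triples $(f,f',x)$ occurring in (L3) so that the triangles of distinct triples of the same colour are at dual distance more than $10$. Since the dual graph is trivalent, a universal number $K$ of colours suffices. We claim that for each colour there is a labelling with $\lambda(f)=\lambda(f')=x$ for all triples of that colour.

These prescriptions use distinct edges. Call the remaining edges free, and let $U$ be a set of triangles with no prescribed label. By Hall's theorem, it suffices to find $|U|$ free edges incident to $U$. Let each such edge share a unit weight equally among its triangles in $U$. A triangle with at least two free edges receives at least $1$. Any other triangle $h\in U$ contains both prescribed edges of one triple, and has one free edge. Let $h'$ be its neighbour across this edge. If $h'\notin U$, then $h$ receives $1$. If $h'\in U$, then $h'$ has three free edges and receives at least $3/2$, so it can pass $1/2$ to $h$. No other triangle needs weight from $h'$, because the triples are far apart. This proves the claim.

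Now use $\lambda_0$ with probability $9/10$, and each of these $K$ labellings with probability $\varepsilon_0=1/(10K)$.
\end{proof}

We choose such a random labelling on each $\tau_i$ and lift it to the chambers. Properties (L1)--(L3) hold for the lifts. Note that two triangles at dual distance at most $2$ always have a common vertex.

\subsection{Cuts}
The group $\Gamma$ acts freely on the set of polygons. For one polygon in each orbit, choose a uniformly distributed point $\omega_e\in\partial D_e$, independently of the labellings, and extend this choice equivariantly.

For a corner $P$ of $D_e$, define the \emph{threshold} $t(P,e)$ to be $\omega_e$ if $\omega_e$ is at distance more than $m+1$ from $P$ along $\partial D_e$. Otherwise let it be the point of $\partial D_e$ antipodal to $\omega_e$. Then $t(P,e)$ lies on $I_e(P)$ at distance more than $m$ from its ends, and its law has density at most $2/d_0$.

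The thresholds cut $G_P$ into tripods, one for each triangle of $\tau_P$. Almost surely none of the countably many points $\xi_P(a)$, $\xi_P(Q)$ is a threshold. For $a\notin V(P)$, let $\varphi_P(a)$ be the triangle whose tripod contains $\xi_P(a)$. Define $\varphi_P(Q)$ in the same way for chambers $Q\neq P$. For $a\in V(P)$, set $\varphi_P(a)=a$. Finally, let
$$
r_P(a)=\begin{cases} a&\text{if } a\in V(P)\ ,\\ \lambda(\varphi_P(a))&\text{otherwise.}\end{cases}
$$
The construction is equivariant: $r_{\gamma P}(\gamma a)=\gamma\, r_P(a)$ for all $\gamma\in\Gamma$.

\begin{lemma}\label{collapse:lemma}
The map $r_P$ takes at most three values on the wedge of $(P,e)$.
\end{lemma}

\begin{proof}
On the wedge, the values of $\varphi_P$ are among the two endpoints of $e$ and the two triangles containing $e$. Apply (L1).
\end{proof}

\section{The main estimate}\label{estimate:sec}

This section is devoted to the following result.

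\begin{prop}\label{main:prop}
If $d_0$ is larger than a universal constant, then for every set $T\subseteq\wt B$ with four elements
$$
\sum_P\Prob\big(r_P\text{ is injective on }T\big)\leq 1\ ,
$$
where $P$ ranges over all chambers.
\end{prop}

Fix $T$, and denote by $p_P$ the term corresponding to $P$. We call $P$ \emph{active} if $p_P>0$. If $P$ is active, then by Lemma~\ref{collapse:lemma} no wedge of $P$ contains $T$. So, by Corollary~\ref{wedge:cor}, every polygon has at most $8$ active corners.

An active chamber $P$ is \emph{minor} if $|\xi_P(a)-\xi_P(b)|\leq 40$ for two distinct $a,b\in T\setminus V(P)$, and \emph{major} otherwise. For chambers $P\neq Q$ we set
$$
S_{PQ}=T\cap V(P)\cap V(Q)\ .
$$
If $P$ is major, at most one point of $T$ has type (A) with respect to $(P,Q)$.

\subsection{Minor and major chambers}

\begin{lemma}\label{minor:lemma}
The sum of $p_P$ over the minor chambers is at most $96\,C_0/d_0$.
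\end{lemma}

\begin{proof}
Let $P$ be minor, with $a,b$ as in the definition. For $r_P$ to be injective on $T$, a threshold must lie on the short segment between $\xi_P(a)$ and $\xi_P(b)$. Hence this segment lies in an arc $I_e$, at distance at least $m-40$ from its ends, and
$$
p_P\leq\frac{2}{d_0}\,|\xi_P(a)-\xi_P(b)|\ .
$$
Choose $c\in T$ outside the wedge of $(P,e)$. There are $24$ possibilities for $(a,b,c)$. For each of them, by Corollary~\ref{wedge:cor}, the corresponding chambers split into two families with pairwise distinct edges $e$. Apply Lemma~\ref{decay:lemma} to all finite subsets of these families.
\end{proof}

\begin{lemma}\label{major:lemma}
There are at most $145$ major chambers.
\end{lemma}

\begin{proof}
Fix a major chamber $P$, and let $Q$ be another one. At most one point of $T$ has type (A), and at most one has type (B). So either $|S_{PQ}|\geq 2$, or some $a\in T$ has type (C). In the first case $Q\in D_e$ for an edge $e$ of $\tau_P$ with endpoints in $T$, which leaves at most $6$ edges. In the second case $Q\in D_e$ for an arc $I_e$ within distance $20$ of $\xi_P(a)$, which leaves at most $12$ edges. Each of these $18$ polygons has at most $8$ active corners.
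\end{proof}

\subsection{Two chambers}
The next lemma says that, with high probability, two chambers see $T$ as two nodes of a tree would.

\begin{lemma}\label{tree:lemma}
For chambers $P\neq Q$ there is an event $\Omega_{PQ}$, depending only on the cuts and of probability at least $1-25m/d_0$, on which the following hold.
\begin{enumerate}
\item $t(P,e)=t(Q,e)=\omega_e$ for every polygon $D_e$ containing $P$ and $Q$.
\item Every $a\in T\setminus S_{PQ}$ satisfies $\varphi_P(a)=\varphi_P(Q)$ or $\varphi_Q(a)=\varphi_Q(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega_{PQ}$ be the event that (1) holds and that no threshold of $G_P$ or $G_Q$ lies within distance $20$ of a point $\xi_P(a)$ or $\xi_Q(a)$, respectively, with $a\in T$. A ball of radius $20$ has length at most $60$, so this event fails with probability at most
$$
\frac{6(2m+2)+8\cdot 120}{d_0}\leq\frac{25m}{d_0}\ .
$$

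On $\Omega_{PQ}$, assertion (2) is clear for points of type (A) or (B). Let $a$ have type (C), with $q$ and $e$ as in Lemma~\ref{types:lemma}. The points $P,Q,q$ are distinct and lie in the interval $\partial D_e\setminus\{\omega_e\}$. In this interval, $\varphi_P(a)$ and $\varphi_P(Q)$ are dual to the first sides of the paths from $P$ to $q$ and from $P$ to $Q$. The same holds with $P$ and $Q$ exchanged. If $P$ does not separate $q$ from $Q$, then $\varphi_P(a)=\varphi_P(Q)$. Otherwise $Q$ does not separate $q$ from $P$, and $\varphi_Q(a)=\varphi_Q(P)$.
\end{proof}

The errors in Lemmas~\ref{minor:lemma} and~\ref{tree:lemma} are absorbed by a definite gain, which appears as soon as there are two active chambers.

\begin{lemma}\label{gain:lemma}
Let $P$ be major, and suppose that some chamber $Q\neq P$ is active. Then, for every choice of the cuts, the conditional probability that $r_P$ is injective on $T$ is at most $1-\varepsilon_0$.
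\end{lemma}

\begin{proof}
We may assume that $\varphi_P$ is injective on $T$. By (L2) and (L3), it is enough to find one of the following:
\begin{itemize}
\item[(i)] a point $a\in T\setminus V(P)$ such that the triangle $\varphi_P(a)$ has a vertex in $T$;
\item[(ii)] two points of $T\setminus V(P)$ whose triangles are at dual distance at most $2$.
\end{itemize}
Put $S=S_{PQ}$, and let $n_A,n_B,n_C$ count the points of $T\setminus S$ of each type. These numbers do not depend on the random choices, and $n_A\leq 1$. We go through the positions of Lemma~\ref{pairs:lemma}.

Suppose that $P$ and $Q$ are adjacent across $f$. For every choice of the cuts, $\varphi_Q$ sends the points of type (B) to $f$. Since $Q$ is active, $n_B\leq 1$. Also $n_A+n_C\geq 1$, for otherwise $r_Q(T)$ would always lie in $f$. The map $\varphi_P$ sends the points of types (A) and (C) to $f$ or to neighbours of $f$. If there are two such points, we have (ii). If there is only one, say $a$, then $|S|\geq 2$. The triangle $\varphi_P(a)$ contains an edge of $f$, hence a point of $S$, and we have (i).

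Suppose that $P$ and $Q$ are non-adjacent corners of $D_e$. The set $S$ and the points of types (B) and (C) lie in the wedge of $(Q,e)$. Since $Q$ is active, some $a\in T$ has type (A). Moreover $n_B+n_C\leq 2$, because $\varphi_Q$ sends these points to the two triangles containing $e$. Hence $S$ contains an endpoint of $e$. The triangle $\varphi_P(a)$ contains $e$, so we have (i).

Suppose that no polygon contains $P$ and $Q$. Then $n_C=0$ and $|S|\leq 1$. A ball of radius $20$ in $G_Q$ meets at most two tripods and $Q$ is active, so $n_B\leq 2$. Therefore $S=\{x\}$ for some $x$, and some $a\in T$ has type (A). Since $[P,Q]\subseteq\Pi_x$, the point $\xi_P(Q)$ lies on an arc $I_e$ such that $x$ is an endpoint of $e$. Then $\varphi_P(a)$ contains $x$, and again we have (i).
\end{proof}

\subsection{Proof of Proposition~\ref{main:prop}}
If at most one chamber is active there is nothing to prove, so we assume that at least two are. Let $\Omega$ be the intersection of the events $\Omega_{PQ}$ over all pairs of major chambers. Fix cuts in $\Omega$, and let $\bar p_P$ be the conditional probability that $r_P$ is injective on $T$. We claim that
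\begin{equation}\label{conditional:eq}
\sum_{P\text{ major}}\bar p_P\leq 1-\varepsilon_0\ .
\end{equation}
If at most one term is positive, this follows from Lemma~\ref{gain:lemma}.

Suppose that $\bar p_P,\bar p_Q>0$ for distinct major chambers $P,Q$. Then $\varphi_P$ and $\varphi_Q$ are injective on $T$, so Lemma~\ref{tree:lemma} gives $|S_{PQ}|\geq 2$. If $|S_{PQ}|\geq 3$, then $P$ and $Q$ are adjacent across a triangle $f$ with vertex set $S_{PQ}$. One of $\varphi_P,\varphi_Q$ then sends the fourth point of $T$ to $f$, so $\bar p_P=0$ or $\bar p_Q=0$, which is absurd. Hence $S_{PQ}$ consists of the endpoints of an edge $e$ with $P,Q\in D_e$, and the other two points of $T$ can be named $a_{PQ}$ and $a_{QP}$ so that
$$
\varphi_P(a_{PQ})=\varphi_P(Q)\ ,\qquad\varphi_Q(a_{QP})=\varphi_Q(P)\ .
$$
Both triangles contain $e$. For $r_P$ to be injective on $T$, the label of $\varphi_P(Q)$ must be its vertex opposite to $e$. By (L2) we get $\bar p_P\leq 2/5$, and likewise $\bar p_Q\leq 2/5$.

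Since $4/5\leq 1-\varepsilon_0$, it remains to exclude a third major chamber $R$ with $\bar p_R>0$. If $S_{PQ}\neq S_{PR}$, then $T\cap V(P)=S_{PQ}\cup S_{PR}$ has three elements, and $a_{PQ}=a_{PR}$. The triangle $\varphi_P(a_{PQ})$ has these three elements as its vertices, so $\bar p_P=0$, a contradiction. By symmetry, $S_{PQ}=S_{PR}=S_{QR}$, and $P,Q,R$ are corners of $D_e$. One of them, say $Q$, lies between the other two in $\partial D_e\setminus\{\omega_e\}$. Then $\varphi_Q(P)$ and $\varphi_Q(R)$ are the two triangles of $\tau_Q$ containing $e$. Thus $\varphi_Q(T)$ consists of these two triangles and the endpoints of $e$, and (L1) gives $\bar p_Q=0$. This contradiction proves~\eqref{conditional:eq}.

We integrate~\eqref{conditional:eq} over $\Omega$ and use Lemmas~\ref{minor:lemma}, \ref{major:lemma} and~\ref{tree:lemma} to obtain
$$
\sum_Pp_P\leq 1-\varepsilon_0+\frac{145^3\cdot 25m+96\,C_0}{d_0}\ .
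$$
The constants $\varepsilon_0$, $m$ and $C_0$ are universal, so the right-hand side is at most $1$ once $d_0$ exceeds a universal constant. We fix such a $d_0$. \qed

\section{Ideal simplicial volume and complexity}\label{proofs:sec}

\subsection{Proof of Theorem~\ref{main:thm}}
Let $K_*=\bigoplus_iK_*(W_i,\tau_i)$. By Lemma~\ref{cat:lemma}, a chamber $P$ is the universal covering of one of the pieces. So a tuple $(v_0,\ldots,v_k)$ of elements of $V(P)$ defines an element $[v_0,\ldots,v_k]_P\in K_k$. It is zero if two entries coincide, and is a basis element up to sign otherwise.

Since $\Gamma$ acts freely on $\wt X\setminus\wt B$, there is an equivariant function $\rho\colon\wt X\to\wt B$ that is the identity on $\wt B$. Let $\sigma$ be an admissible simplex of dimension $k\in\{3,4\}$, and let $a_0,\ldots,a_k$ be the images under $\rho$ of the vertices of a lift of $\sigma$. We set
$$
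\Theta(\sigma)=\sum_P\,[r_P(a_0),\ldots,r_P(a_k)]_P\ .
$$
By Proposition~\ref{main:prop} and the countability of $\wt B$, almost surely all these sums are finite. By equivariance they do not depend on the lift. Thus $\Theta$ extends to a random linear map from marked chains of degrees $3$ and $4$ to $K_*$. It has the following properties.
\begin{enumerate}
\item[(a)] $\Theta(\partial w)=\partial\Theta(w)$ for every marked $4$-chain $w$, because each $r_P$ induces a chain map.
\item[(b)] $\Theta(\alt(\sigma))=\Theta(\sigma)$, and this is an integral chain.
\item[(c)] The expectation of $\|\Theta(\sigma)\|_1$ is at most $1$ for every admissible $3$-simplex $\sigma$, by Proposition~\ref{main:prop}.
\item[(d)] Almost surely $\Theta(z(x))=x$ for all fillings $x$, where $z(x)$ is the cycle of Subsection~\ref{upper:sub}.
\end{enumerate}
To check (d), observe that a simplex of $z(x)$ lifts to a simplex with four distinct vertices in some $V(P)$. The map $r_P$ is the identity on them, so $p_P=1$. By Proposition~\ref{main:prop}, almost surely no other chamber contributes.

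Let $z$ be any ideal fundamental cycle, and fix fillings $x$. Then $z=z(x)+\partial w$ for some marked chain $w$. By (a) and (d), we have $\Theta(z)=x+\partial\Theta(w)$. Hence the components of $\Theta(z)$ are almost surely fillings of the pieces. By (c),
$$
\sum_{i=1}^n\|W_i,\tau_i\|_\R\leq\mathbb{E}\,\|\Theta(z)\|_1\leq\|z\|_1\ .
$$
Together with~\eqref{upper:eq}, this proves the formula for $\isv{M}$.

Suppose now that $z=\sum_{j=1}^k\alt(\sigma_j)$ for admissible simplices $\sigma_1,\ldots,\sigma_k$. By (b), the components of $\Theta(z)$ are integral fillings, so
\begin{equation}\label{integral:eq}
\sum_{i=1}^n\|W_i,\tau_i\|_\Z\leq\mathbb{E}\,\|\Theta(z)\|_1\leq k\ .
\end{equation}
Applying this to a minimal ideal triangulation gives the bound on $c(M)$. \qed

\subsection{Proof of Theorem~\ref{poly:thm} and Corollary~\ref{degree:cor}}
For a polyhedron, $K_*(W,\tau)$ is the chain complex of a finite simplex. The real filling norm is the value of a linear program with rational data, so it equals $\Qvol(\tau)$. The integral one is $\Zvol(\tau)$. Theorem~\ref{main:thm} therefore gives the formula for $\isv{M}$, and the inequality $c(M)\geq\sum_i\Zvol(\tau_i)$.

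Doyle, Ellison and Wang~\cite{DEW2} proved that every simplicial $2$-sphere $\tau$ extends to a triangulation of the ball with $\Zvol(\tau)$ tetrahedra and no interior vertices. Gluing such triangulations gives an ideal triangulation of $M$, whence the opposite inequality.

A $k$-sheeted covering of $M$ is glued from $k$ copies of each polyhedron, and each of its edges has the same valence as its image. This proves the last assertion of Theorem~\ref{poly:thm}.

A degree-one map $(N,\partial N)\to(M,\partial M)$ induces, after a homotopy, a map $F$ of the associated marked spaces that preserves admissible simplices and ideal fundamental cycles~\cite[Section 2]{FM}. If $\sigma_1,\ldots,\sigma_k$ parametrize a minimal ideal triangulation of $N$, then~\eqref{integral:eq} applies to $\sum_j\alt(F\circ\sigma_j)$. Hence $c(M)\leq k=c(N)$, which is Corollary~\ref{degree:cor}. \qed

\subsection{Proof of Theorem~\ref{gap:thm}}
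Fix a simplicial $2$-sphere $\tau$ with $\Qvol(\tau)<\Zvol(\tau)$. Such spheres are exhibited in~\cite{DEW1,Ell}; for instance, \cite{Ell} reports one with $28$ vertices for which the difference is $2/3$. Define $\delta>0$ by
$$
\Zvol(\tau)=(1+\delta)\Qvol(\tau)\ .
$$

We use the following case of a theorem of Bao and Bonahon~\cite{BB}. Assign exterior angles in $(0,\pi)$ to the edges of the dual graph of $\tau$. Suppose that every embedded cycle has total angle greater than $2\pi$. Suppose also that every embedded path joining two triangles around the same vertex, and not contained in the cycle around that vertex, has total angle greater than $\pi$. Then $\tau$ is realized, with these angles, by a convex hyperbolic polyhedron all of whose vertices are strictly hyperideal.

In our case such cycles have at least three edges, and such paths at least two. So, for every integer $k\geq d_0/2$, we may take all interior dihedral angles equal to $\pi/k$. Truncate the resulting polyhedron along the planes dual to its vertices. This gives a compact polyhedron whose truncation faces are orthogonal to the faces they meet.

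The reflections in the faces corresponding to the triangles of $\tau$ generate a discrete group. The translates of the truncated polyhedron tile a convex subset of $\mathbb{H}^3$ with totally geodesic boundary. By Selberg's lemma, this group has a torsion-free orientation-preserving subgroup of some finite index $N_k$. The quotient $M_k$ is a compact orientable hyperbolic manifold with geodesic boundary. It is glued from $N_k$ polyhedra with boundary $\tau$, and all its valences equal $2k$. Theorem~\ref{poly:thm} gives
$$
c_\infty(M_k)=N_k\Zvol(\tau)=(1+\delta)\,\isv{M_k}>0\ .
$$

Let $F$ and $E$ be the numbers of triangles and edges of $\tau$. Counting the cells of the dual spine, we get
$$
\frac{\chi(M_k)}{\isv{M_k}}=\frac{1-F/2+E/(2k)}{\Qvol(\tau)}\ .
$$
By Theorem~\ref{poly:thm}, this ratio does not change when passing to finite coverings. It determines $k$, so the manifolds $M_k$ are pairwise non-commensurable. \qed

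\end{document}
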